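# Fixed points of belief propagation and the error of the Bethe approximation on graphs of large girth

Claude

*Autonomous unpublished manuscript*

## Abstract

Many probability distributions are specified as products of local functions on a factor graph. Loopy Belief Propagation (LBP) approximates their marginals and partition functions by solving a fixed point equation. This paper asks what the set of solutions tells us about the true distribution. We consider all finite-alphabet models with bounded degrees and bounded interactions on graphs of large girth. The graph need not be random, and no monotonicity or correlation decay is assumed.

First, uniqueness implies asymptotic exactness. If LBP has a unique fixed point for every external field, the Bethe approximation of the log partition function has error $O(n/\sqrt g)$, where $n$ is the number of variables and $g$ is the girth. Secondly, persistent point-to-set correlation forces exponentially many exact LBP fixed points, for a suitable field and an arbitrarily small change of the interactions. This is a rigorous form of a basic hypothesis of the cavity method. Thirdly, the Bethe approximation can underestimate the partition function by an exponential factor only if there are exponentially many fixed points in this sense. The fixed points are counted by combining an entropy argument with the Bethe-zeta formula.

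## 1 Introduction

### 1.1 Graphical models and loopy belief propagation

Let $H=(V,F)$ be a factor graph with $n$ variables $x_i\in\{0,\dots,q-1\}$, where $q\ge2$. Let $\phi(x)\in\mathbb R^{q-1}$ have components $1[x=k]$, $1\le k\le q-1$. For an *external field* $h\in\mathbb R^N$, $N=(q-1)n$, put
$$
p_h(x)=\frac1{Z(h)}\prod_{\alpha\in F}\Psi_\alpha(x_\alpha)\,\exp\sum_{i\in V}\langle h_i,\phi(x_i)\rangle .
$$
Throughout, the degrees satisfy $d_i,d_\alpha\le\Delta$, and $|\log\Psi_\alpha|\le\kappa$. The length of a walk is the number of factors it traverses. This defines the distance $\operatorname{dist}$ and the girth $g$.

The negative Bethe free energy of locally consistent pseudomarginals $b=\{b_\alpha,b_i\}$ is
$$
\mathcal B_h(b)=\sum_\alpha\big\{\mathrm E_{b_\alpha}[\log\Psi_\alpha]+\mathsf H(b_\alpha)\big\}+\sum_i\big\{\langle h_i,\mathrm E_{b_i}[\phi]\rangle+(1-d_i)\mathsf H(b_i)\big\},
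$$
where $\mathsf H$ is entropy. Its stationary points are the LBP fixed points [3]. The Bethe approximation is $\log Z_B(h)=\max_b\mathcal B_h(b)$. For binary models, $Z/Z_B$ is the sum of the loop series [4].

### 1.2 Main results

Define the *spread* of the fixed points by
$$
\Gamma=\sup\{\log Z_B(h)-\mathcal B_h(b)\ :\ h\in\mathbb R^N,\ b\text{ is an LBP fixed point for }h\}.
$$
We have $\Gamma=0$ if the fixed point is unique for every field, and also if the Bethe free energy is convex.

**Theorem 1.** *There is $C=C(q,\Delta,\kappa)$ such that, for every $h$,*
$$
|\log Z(h)-\log Z_B(h)|\le Cn\sqrt{\frac1g+\frac\Gamma n}.
$$

Next, let $\mathcal N_\varepsilon$ be the supremum of the number of nondegenerate LBP fixed points, taken over all fields and all models $\Psi'$ on $H$ with $|\log\Psi'_\alpha-\log\Psi_\alpha|\le\varepsilon$.

Let $X\sim p_h$, and let $\mathcal F_i^r$ be generated by the $X_j$ with $\operatorname{dist}(i,j)\ge r$. Give the vertices independent uniform times $\tau_i\in[0,1]$, independent of $X$, and put $S_t=\{i:\tau_i\le t\}$. The averaged point-to-set information is
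$$
\mathcal I_r=\int_0^1\sum_i\mathsf I\big(X_i;\mathcal F_i^r\,\big|\,X_{S_t\smallsetminus i}\big)\,dt .
$$
Here and below, entropies and mutual informations involving random sets are averaged over those sets.

**Theorem 2.** *For every $\varepsilon>0$ there are $r$ and $g_0$, depending only on $\varepsilon,q,\Delta,\kappa$, such that for $g\ge g_0$ and every $h$,*
$$
\text{(a)}\quad \log\mathcal N_\varepsilon\ge \mathsf H(X)-\sum_i\mathsf H(X_i|\mathcal F_i^r)-\varepsilon n,
\qquad
\text{(b)}\quad \log\mathcal N_\varepsilon\ge\frac{\mathcal I_r^{\,2}}{2n\log q}-\varepsilon n .
$$

Consider a sequence of models with $g\to\infty$ along which $\mathcal I_r/n$ is eventually above one positive constant for each fixed $r$. By (b), $\mathcal N_\varepsilon$ is exponentially large, at a rate independent of $\varepsilon$. If distant variables nearly determine each $X_i$, then (a) shows that the rate is nearly the entropy per variable, or larger.

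**Theorem 3.** *For every $\varepsilon>0$ there is $g_0=g_0(\varepsilon,q,\Delta,\kappa)$ such that, for $g\ge g_0$ and every $h$,*
$$
\log Z(h)\le\log Z_B(h)+\sqrt{2n\log q\cdot\log\mathcal N_\varepsilon}+\varepsilon n .
$$

### 1.3 Past research and our approach

Watanabe's thesis [1] studies LBP fixed points through the graph zeta function (see also [2]) and the approximation error through the loop series. It asks how these two subjects are connected.

Sufficient conditions for uniqueness are given in [1, 5, 6], and the relation between convexity and accuracy is examined in [12]. General accuracy theorems on tree-like graphs use uniqueness on the infinite tree or decay of point-to-set correlations [7, 8, 9]. Other bounds use special structure, as for attractive models [10] and permanents [11]. The hypothesis of Theorem 1 concerns only the fixed points on the given finite graph.

In the cavity method, the onset of point-to-set correlation is identified with the appearance of exponentially many approximate solutions of the LBP equation. Their existence is taken as an assumption [13, Chapter 19], [14]. For random factor graphs, Coja-Oghlan and Perkins [15] decomposed the distribution into states described by approximate fixed points. Complex and real solutions of the binary equation are counted algebraically in [16]. For mean-field models with Gaussian disorder, TAP solutions are counted by the Kac–Rice formula [17, 18, 19]. We know of no earlier bound like Theorem 2 for exact fixed points on arbitrary graphs of large girth.

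We use several known ideas:

- elimination of the factor beliefs [25];
- the determinant formula and the scaling of correlations from [1];
- random pinning [20] and Gaussian observations [24];
- the chain rule for entropy in random order [21, 22];
- the Bethe entropy as a potential for density evolution [23].

### 1.4 Overview of this paper

Section 2 sets up the fixed point equation. Section 3 proves Theorem 1. Section 4 estimates the graph zeta function. Sections 5 and 6 prove Theorems 2 and 3. Section 7 states what remains open, and the appendix lists standard facts.

## 2 Preliminaries

The letter $C$ denotes constants depending only on $q,\Delta,\kappa$. Subscripts show any further dependence. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm.

### 2.1 Factor beliefs with prescribed marginals

Fix a factor $\alpha$ and probability vectors $b_i$, $i\in\alpha$, in which zeros are allowed. Let $\mathcal A_\alpha$ be the affine space of real functions $\rho$ satisfying
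$$
\sum_{x_{\alpha\smallsetminus i}}\rho(x_\alpha)\prod_{j\in\alpha\smallsetminus i}b_j(x_j)=1\qquad\text{for all }i\in\alpha\text{ and all }x_i. \tag{1}
$$
Write $\mathrm E^{i,x}$ for the average with the weights in (1) at $x_i=x$. Define matrices $u^\alpha_{j\to i}$ by
$$
\langle u^\alpha_{j\to i}v,\phi(x)\rangle=\mathrm E^{i,x}\langle v,\phi(x_j)\rangle-\mathrm E^{i,0}\langle v,\phi(x_j)\rangle . \tag{2}
$$
Let $U_\alpha$ have $(i,j)$ block $u^\alpha_{j\to i}$. Its diagonal blocks are identities. Its other blocks are linear in $\rho$ and vanish at $\rho\equiv1$.

**Lemma 1.** *If $|\log\Psi_\alpha|\le\kappa+1$, then $\mathcal A_\alpha$ contains exactly one function of the form*
$$
\rho_\alpha=\Psi_\alpha\exp\Big(-c_\alpha-\sum_{i\in\alpha}\langle\mu_{\alpha\to i},\phi(x_i)\rangle\Big).
$$
*The quantities $c_\alpha$, $\mu_{\alpha\to i}$ and $\log\det U_\alpha$ are smooth functions of $(\log\Psi_\alpha,(b_i))$ up to the boundary. They and their derivatives of any fixed order are bounded.*

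*Proof.* Maximize the strictly concave function $\mathrm E_{b_\alpha}[\log\Psi_\alpha]+\mathsf H(b_\alpha)$ over couplings of the $b_i$. Entropy has infinite slope at zero, so the maximizer is positive on the product of the supports. By Lagrange multipliers, it is the unique coupling of the form $\Psi_\alpha\prod_i b_ie^{-a_i}$. This determines the functions $a_i$ on the supports, up to constants with sum zero. Equation (1) then determines them off the supports.

System (1) is equivalent to a square system for $(c_\alpha,\mu)$. One equation says that $b_\alpha=\rho_\alpha\prod_ib_i$ has mass one. The others say that the logarithm of the left side of (1) is independent of $x_i$.

A kernel vector of the linearization corresponds to a function $f=\sum_if_i(x_i)$ with $\mathrm E^{i,x}f=0$ for all $i,x$. Then $\mathrm E_{b_\alpha}[f^2]=\sum_i\mathrm E_{b_\alpha}[f_if]=0$, so each $f_i$ is constant on the support of $b_i$. The equation $\mathrm E^{i,x}f=0$ forces the same constant off the support. Hence $f=0$, and the implicit function theorem gives smoothness.

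The same argument shows that $U_\alpha$ is invertible. For positive $b_i$, its determinant is a ratio of covariance determinants and is positive. Compactness gives the bounds. ∎

For positive beliefs, (2) says that $u^\alpha_{j\to i}=\operatorname{Var}[\phi_i]^{-1}\operatorname{Cov}[\phi_i,\phi_j]$. For $i\ne j$, the right side of (2) is also the covariance, under $b_j$, of $\langle v,\phi\rangle$ with a bounded function. Therefore
$$
u^\alpha_{j\to i}=Q\operatorname{Var}_{b_j}[\phi]\quad\text{for some matrix }Q\text{ with }\|Q\|\le C. \tag{3}
$$

### 2.2 Characterization of the LBP fixed points

Put $\eta_i=\mathrm E_{b_i}[\phi]$ and $G_\alpha=c_\alpha+\sum_{i\in\alpha}\langle\mu_{\alpha\to i},\eta_i\rangle$. The maximum in the proof of Lemma 1 equals $G_\alpha+\sum_{i\in\alpha}\mathsf H(b_i)$. Maximizing $\mathcal B_h$ over the factor beliefs thus gives
$$
\hat{\mathcal B}_h(b)=\sum_i\{\mathsf H(b_i)+\langle h_i,\eta_i\rangle\}+\sum_\alpha G_\alpha(b). \tag{4}
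$$
Since the $G_\alpha$ are Lipschitz, the maximum of (4) is attained in the interior.

Write $b_i\propto\exp\langle\theta_i,\phi\rangle$. Since $\partial G_\alpha/\partial\eta_i=\mu_{\alpha\to i}$, the LBP fixed points are the solutions of
$$
\Phi(\theta)=h,\qquad\text{where}\quad\Phi_i(\theta)=\theta_i-\sum_{\alpha\ni i}\mu_{\alpha\to i}.
$$
A fixed point is *nondegenerate* if $\det D\Phi\neq0$.

Consider the space of $\mathbb R^{q-1}$-valued functions on the directed edges $\alpha\to i$. On it put $U=\bigoplus_\alpha U_\alpha=I+\iota$. Let $(\mathcal Tv)_{\alpha\to i}=v_i$, and define
$$
\mathcal M=\iota(\mathcal T\mathcal T^*-I).
$$
The $(\alpha\to i,\beta\to j)$ block of $\mathcal M$ is $u^\alpha_{j\to i}$ if $j\in\alpha\smallsetminus i$ and $\beta\ne\alpha$, and is zero otherwise. The graph zeta function of [1] satisfies $\zeta^{-1}=\det(I-\mathcal M)$. Lemma 1 gives
$$
\|\mathcal M\|\le C,\qquad \|\mathcal M(\theta)-\mathcal M(\theta')\|_{\rm HS}\le C\|\theta-\theta'\| .
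$$

The case $E=0$ of the next lemma is the Bethe-zeta formula in these coordinates.

**Lemma 2.** *For every $N\times N$ matrix $E$ with $\|E\|\le1/2$, there is $E'$ with $\|E'\|\le C\|E\|$ and*
$$
\det(D\Phi+E)\det U=\det(I+E)\det(I-\mathcal M+E').
$$

*Proof.* We have $b_\alpha\propto\Psi_\alpha\exp\sum_j\langle\theta_j-\mu_{\alpha\to j},\phi(x_j)\rangle$. Differentiating its marginals gives $\mathcal T\,d\theta=U(\mathcal T\,d\theta-d\mu)$. Hence $D\Phi=I-\mathcal T^*U^{-1}\iota\mathcal T$.

Factor out $I+E$ and use $\det(I-AB)=\det(I-BA)$. The left side of the assertion becomes
$$
\det(I+E)\det\big(U-\iota\mathcal T(I+E)^{-1}\mathcal T^*\big).
$$
Take $E'=\iota\mathcal T\big(I-(I+E)^{-1}\big)\mathcal T^*$. ∎

To *clamp* $S\subset V$ at $x_S$ is to substitute $x_S$ into the $\Psi_\alpha$. We keep the vertices of $S$ as isolated vertices, so that $N$ is unchanged.

**Lemma 3.** *Let $\varepsilon\le1$. Multiply the factors of a clamped model by $e^{J_\alpha}$, where $|J_\alpha|\le\varepsilon$. For every field, the resulting model has at most $\mathcal N_\varepsilon$ nondegenerate fixed points.*

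*Proof.* Apply the same $J_\alpha$ to the original model, and write its fixed point equation as
$$
b_i\propto\lambda_i\exp\Big\langle\sum_{\alpha\ni i}\mu_{\alpha\to i}(b),\phi\Big\rangle,
$$
where the probability vector $\lambda_i$ encodes the field. By Lemma 1, this equation is smooth in $(b,\lambda)$ up to the boundary.

Set $\lambda_i=\delta_{x_i}$ for $i\in S$. The solutions then correspond to the fixed points of the clamped model. The Jacobian is block triangular with an identity block on $S$, so nondegeneracy is preserved. By the implicit function theorem, any finite set of these solutions persists when the $\lambda_i$ are made slightly positive. ∎

### 2.3 Conditioning on distant variables

Distances are always measured in the original graph.

**Lemma 4.** *Consider the model, possibly clamped, with field $h$. Let $i$ be unclamped and $2\le r\le g/2$. Then the conditional marginals $\mathrm P(X_j\in\cdot\,|\mathcal F_i^r)$ satisfy the equation $\Phi_i=h_i$.*

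*Proof.* Given $\mathcal F_i^r$, the remaining variables form a model on a forest, in which the factors containing $i$ are unchanged. On a forest the true marginals are an LBP fixed point. ∎

Let $\mathcal G$ be any $\sigma$-field. Put $b_j^r=\mathrm P(X_j\in\cdot\,|\mathcal G,\mathcal F_j^r)$ and $D_j(r,k)=\mathrm E\|b_j^{r-k}-b_j^{r+k}\|^2$.

**Lemma 5.** *The average of $D_j(r,k)$ over $m$ consecutive values of $r\ge k$ is at most $2k/m$. If $\mathcal F$ and $\mathcal F'$ lie between $\mathcal F_j^{r+k}$ and $\mathcal F_j^{r-k}$, then*
$$
\mathrm E\big\|\mathrm P(X_j\in\cdot\,|\mathcal G,\mathcal F)-\mathrm P(X_j\in\cdot\,|\mathcal G,\mathcal F')\big\|^2\le4D_j(r,k).
$$
*One may take $\mathcal F=\mathcal F_i^r$ whenever $\operatorname{dist}(i,j)\le k$.*

*Proof.* Conditional expectations are orthogonal projections. Thus $D_j(r,k)=\mathrm E\|b_j^{r-k}\|^2-\mathrm E\|b_j^{r+k}\|^2$, and the sum over $r$ telescopes. Both conditional marginals in the display are within $D_j(r,k)^{1/2}$ of $b_j^{r+k}$ in $L^2$. The last assertion is the triangle inequality for $\operatorname{dist}$. ∎

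## 3 Uniqueness of LBP fixed point and the Bethe approximation

This section proves Theorem 1. We show that the true marginals are a mixture of near maximizers of $\hat{\mathcal B}_h$, and then integrate along a ray of fields. Forests are exact, so we assume $g<\infty$.

### 3.1 A mixture of fixed points

**Lemma 6.** *Let $g\ge6$ and $\gamma=\Gamma+Cn/g$. For every $h$ there are random vertex beliefs $b$ whose expectations are the marginals of $p_h$, and*
$$
\mathrm E\,\hat{\mathcal B}_h(b)\ge\log Z_B(h)-\gamma .
$$

*Proof.* By Lemma 5 with trivial $\mathcal G$, choose $2\le r\le g/2$ with $\sum_jD_j(r,2)\le Cn/g$. Let $b=b^r$, with parameters $\theta$ and $\eta$. Its expectations are the true marginals.

Put $\xi=\Phi(\theta)-h$, so that $b$ is a fixed point for $h+\xi$. Let $b^*$ maximize $\hat{\mathcal B}_h$. The definition of $\Gamma$ gives $\hat{\mathcal B}_{h+\xi}(b)\ge\hat{\mathcal B}_{h+\xi}(b^*)-\Gamma$, that is,
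$$
\hat{\mathcal B}_h(b)\ge\log Z_B(h)-\Gamma-\langle\xi,\eta-\eta^*\rangle .
$$

Fix $i$. For $\operatorname{dist}(i,j)\le1$, put $c_j=\mathrm P(X_j\in\cdot\,|\mathcal F_i^r)$ and $c'_j=\mathrm P(X_j\in\cdot\,|\mathcal F_i^{r+1})$. By Lemma 4,
$$
\langle\xi_i,\eta_i-\eta_i^*\rangle=\sum_{\alpha\ni i}\langle\mu_{\alpha\to i}(c)-\mu_{\alpha\to i}(b),\eta_i-\eta_i^*\rangle .
$$
As a function of $(b,c)$, the right side has bounded second derivatives and vanishes at $(c',c')$.

Since $\mathcal F_i^{r+1}\subset\mathcal F_j^r$, both $b_j$ and $c_j$ have conditional expectation $c'_j$ given $\mathcal F_i^{r+1}$. The linear term of the Taylor expansion at $(c',c')$ therefore has mean zero. By Lemma 5, the remainder has mean absolute value at most $C\sum_{j:\operatorname{dist}(i,j)\le1}D_j(r,2)$. Summing over $i$ proves the lemma. ∎

### 3.2 Proof of Theorem 1

The function $\hat{\mathcal B}_h$ is affine in $h$, and $\mathrm E\,\eta=\nabla\log Z(h)$ in Lemma 6. Hence, for $g\ge 6$ and all $h,h'$,
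$$
\log Z_B(h')\ge\log Z_B(h)+\langle h'-h,\nabla\log Z(h)\rangle-\gamma. \tag{5}
$$

Fix $h$, and let $x_i^*$ maximize $\langle h_i,\phi(x)\rangle$. Multiply the weight of $x$ by $\exp(-t\,\#\{i:x_i\ne x_i^*\})$, where $t\ge0$. Up to a constant factor, this is a change of field. Let $f(t)$ and $f_B(t)$ be the resulting true and Bethe log partition functions. Both are convex, and both tend to the log weight of $x^*$ as $t\to\infty$.

The true probability that $x_i\ne x_i^*$ is at most $Ce^{-t}$. The same holds for every fixed point belief, since the $\mu_{\alpha\to i}$ are bounded. Thus $f$ and $f_B$ have subgradients in $[-Cne^{-t},0]$ at $t$, and
$$
|f(t)-f_B(t)|\le Cne^{-t}.
$$

For $1\le k\le K$, put $t_k=2\log(K/k)$ and $y_k=-f'(t_k)\le Cnk^2/K^2$. By convexity, $f(t_k)-f(t_{k+1})$ lies in the interval
$$
(t_k-t_{k+1})\,[-y_{k+1},-y_k].
$$
By (5), applied at both endpoints, $f_B(t_k)-f_B(t_{k+1})$ is within $\gamma$ of that interval. Since $t_k-t_{k+1}\le2/k$, summation by parts gives
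$$
|f(0)-f_B(0)|\le\frac{Cn}{K^2}+(K-1)\gamma+\sum_{k=1}^{K-1}\frac{2(y_{k+1}-y_k)}k\le(K-1)\gamma+\frac{Cn}K .
$$
Take $K=\lceil\sqrt{n/\gamma}\,\rceil$. For $g<6$ take $K=1$, which does not use (5). ∎

### 3.3 Example

Suppose that $\hat{\mathcal B}_h$ is $c$-strongly concave in $\eta$. Then Lemma 6 and Jensen's inequality also bound the error of the marginals:
$$
\sum_i\|\mathrm E_{p_h}[\phi(X_i)]-\eta_i^*\|^2\le\frac{Cn}{cg}.
$$

For an Ising model with couplings $|J_{ij}|\le1$ and magnetizations $m_i$, Lemma 1 gives $G_{ij}=J_{ij}m_im_j+O(J_{ij}^2)$ in the $C^2$ norm. Strong concavity therefore holds if
$$
\lambda_{\max}(J)+C_0\Delta\max J_{ij}^2<1,
$$
where $C_0$ is an absolute constant. Every $\Delta$-regular graph has a signing with largest eigenvalue at most $2\sqrt{\Delta-1}$ [26]. For that signing, Theorem 1 applies with $\Gamma=0$ to couplings of order $\Delta^{-1/2}$. At zero field, uniqueness on the infinite tree already fails at order $\Delta^{-1}$.

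## 4 Graph zeta function at large girth

To count solutions of $\Phi=h$, we need its Jacobian on the exponential scale. This section bounds $\det(I-\mathcal M)$ from above in terms of
$$
\chi_R(\theta)=\sum_{k=1}^R\|\mathcal M(\theta)^k\|_{\rm HS}^2 ,
$$
and from below after averaging over the interactions.

### 4.1 Upper bound

**Lemma 7.** *Let $1\le p<g$ and $R\ge p$. For every $\theta$, every complex $z$ with $|z|\le1$, and every matrix $E$,*
$$
\log|\det(I-z\mathcal M+E)|\le C\sqrt{n\chi_R/p}+e_p(R)\,n+C_p\sqrt n\,\|E\|_{\rm HS}.
$$
*Here $e_p(R)$ depends only on $p,R,q,\Delta,\kappa$, and tends to zero as $R\to\infty$.*

*Proof.* Consider the Weierstrass factor $W(w)=(1-w)\exp(\sum_{k\le p}w^k/k)$. Its derivative is $-w^p\exp(\sum_{k\le p}w^k/k)$. The Taylor coefficients of this exponential are nonnegative and dominated by those of $(1-w)^{-1}$. Hence
$$
W(w)=1-\sum_{k>p}a_kw^k,\qquad0\le a_k\le1/k .
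$$

There is no closed non-backtracking walk of length below $g$, so $\operatorname{tr}\mathcal M^k=0$ for $1\le k\le p$. Thus $Q=\exp(\sum_{k\le p}z^k\mathcal M^k/k)$ has determinant one and norm at most $C_p$.

Write $(I-z\mathcal M+E)Q=I+Y$. By the Cauchy–Schwarz inequality,
$$
\|Y\|_{\rm HS}\le\sqrt{\chi_R/p}+C\sqrt n\sum_{k>R}a_kC^k+C_p\|E\|_{\rm HS}.
$$
The sum tends to zero as $R\to\infty$, because $W$ is entire. Finally, $\log|\det(I+Y)|$ is at most the trace norm of $Y$, which is at most $C\sqrt n\|Y\|_{\rm HS}$. ∎

### 4.2 Lower bound on average

A single small eigenvalue can spoil any pointwise lower bound. We therefore perturb the model.

Fix $\varepsilon,\beta\in(0,1]$, and let the functions $J_\alpha$ be independent. With probability $1/(1+\varepsilon)$, let $J_\alpha=0$. Otherwise, let its values be independent and uniform in $[-\beta,\beta]$. A subscript $J$ refers to the model $\Psi_\alpha e^{J_\alpha}$. Put
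$$
\Lambda(\theta)=\max_{|z|\le1}\log|\det(I-z\mathcal M(\theta))|\ \ge0 .
$$

**Lemma 8.** *There is $\omega=\omega(\varepsilon,\beta,q,\Delta,\kappa)\in(0,1]$ such that, for every $\theta$,*
$$
\log\mathrm E_J|\det(I-\mathcal M_J(\theta))|\ge-\frac\pi\omega\Lambda(\theta)-\varepsilon|F| .
$$

*Proof.* Fix $\theta$. Then $\det(I-\mathcal M)$ is a polynomial on $\prod_\alpha\mathcal A_\alpha$, of degree at most $q\Delta$ in each $\rho_\alpha$. Replacing every $\rho_\alpha$ by $\rho_\alpha^z=1+z(\rho_\alpha-1)$ replaces $\mathcal M$ by $z\mathcal M$.

Consider one factor. Let $f$ be a complex polynomial on $\mathcal A_\alpha$ of degree at most $q\Delta$, and let $\|f\|$ be its maximum modulus on the unit ball about $\rho_\alpha$. The degree and dimension are bounded, so equivalence of norms gives
$$
|f(\rho_\alpha^z)|\le|f(\rho_\alpha)|+C|z-1|\,\|f\|\qquad(|z|\le1).
$$

Every $\rho\in\mathcal A_\alpha$ within distance $\beta/C$ of $\rho_\alpha$ equals $\rho_{\alpha,J}$ for some $J_\alpha$ in the box $|J_\alpha|\le\beta$. Indeed, take $J_\alpha=\log(\rho/\rho_\alpha)$ and use the uniqueness in Lemma 1. By equivalence of norms, $|f(\rho_{\alpha,J})|\ge\|f\|/C_\beta$ somewhere in the box.

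The map $J_\alpha\mapsto f(\rho_{\alpha,J})$ has Lipschitz constant at most $C\|f\|$. Its mean modulus over the box is therefore at least $\|f\|/C'_\beta$. Consequently, if $\omega$ is small, $|z|\le1$ and $|z-1|\le\omega$, then
$$
|f(\rho_\alpha^z)|\le(1+\varepsilon)\,\mathrm E_{J_\alpha}|f(\rho_{\alpha,J})| .
$$
Applying this to one factor at a time, we obtain
$$
|\det(I-z\mathcal M)|\le(1+\varepsilon)^{|F|}\,\mathrm E_J|\det(I-\mathcal M_J)| .
$$

The function $\log|\det(I-z\mathcal M)|$ is subharmonic and vanishes at zero. Its mean on the unit circle is thus nonnegative, and it is at most $\Lambda$ there. So it is at least $-\pi\Lambda/\omega$ at some $z=e^{is}$ with $|s|\le\omega$. Use this $z$. ∎

## 5 Number of LBP fixed points

Put
$$
\mathsf H_t=\mathsf H(X|X_{S_t}),\qquad w_r(t)=\sum_i\mathsf H(X_i\,|\,X_{S_t\smallsetminus i},\mathcal F_i^r).
$$
Both are nonincreasing in $t$, and $\mathsf H_t=0$ for $t\ge1$. The chain rule, in the order given by the $\tau_i$, shows that
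$$
\mathcal I_r=\mathsf H(X)-\int_0^1w_r(t)\,dt . \tag{6}
$$
This section proves the following proposition and deduces Theorem 2.

**Proposition 1.** *For $\varepsilon,T\in(0,1]$ there are $r$ and $g_0$, depending only on $\varepsilon,T,q,\Delta,\kappa$, such that for $g\ge g_0$ and $0\le\delta\le1$,*
$$
\frac1T\int_0^T\big\{\mathsf H_t-\mathsf H_{t+\delta}-\delta w_r(t)\big\}\,dt\le\log\mathcal N_\varepsilon+C\varepsilon n .
$$

### 5.1 Idea and construction

From a sample $X$ we build a random point $\theta'$ that nearly solves the LBP equation for a random field. Its entropy accounts for the field and for its information about $X$. The map $\Phi$ sends it into a region whose volume accounts only for the field. Once the Jacobian is controlled, the difference must come from the multiplicity of $\Phi$.

Take the following independent variables:

- $X\sim p_h$ and the times $\tau_i$;
- $t$, uniform on $[0,T]$;
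- $\ell$, uniform on $\{m+1,\dots,2m\}$;
- standard Gaussian vectors $\nu_1,\nu_2\in\mathbb R^N$.

Put $S=S_t$ and $\mathcal G=\sigma(t,\ell,S,X_S)$, and define
$$
\tilde h=h+\varepsilon\nu_1+\varepsilon^2\big(\phi(X_i)-\tfrac12\mathbf 1\big)_{i\in V}.
$$
The last vector has norm $\sqrt N/2$ for every $X$. By Bayes' rule, given $\mathcal G$ and $\tilde h$, the variables outside $S$ follow the model clamped at $X_S$ with field $\tilde h$. **For the rest of the proof of Proposition 1, $\Phi,U,\mathcal M,\chi_R,\Lambda$ refer to this clamped model.**

For $i\notin S$, let $\theta_i$ be the natural parameter of $\mathrm P(X_i\in\cdot\,|\mathcal G,\tilde h,\mathcal F_i^\ell)$. For $i\in S$, put $\theta_i=\tilde h_i$. For small $\lambda,\sigma>0$, put
$$
A=D\Phi(\theta),\qquad P=(A^TA+\lambda^2I)^{-1/2},\qquad\theta'=\theta+\sigma P\nu_2 .
$$
Then $\|P\|\le1/\lambda$ and $\|AP\|\le1$.

### 5.2 Two estimates

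**Lemma 9.** *If $m\ge R+2$ and $g\ge4m$, then*
$$
\mathrm E\|\Phi(\theta)-\tilde h\|^2\le\frac{Cn}m,\qquad \mathrm E\,\chi_R(\theta)\le\Big(\frac CT+\frac{C_R}m\Big)n .
$$

*Proof.* For $i\in S$ we have $\Phi_i(\theta)=\tilde h_i$. For $i\notin S$, Lemma 4 says that $\Phi_i=\tilde h_i$ holds after the neighboring beliefs are replaced by their conditional marginals given $(\mathcal G,\tilde h,\mathcal F_i^\ell)$. The $\mu_{\alpha\to i}$ are Lipschitz. Lemma 5, averaged over $\ell$, gives the first estimate.

For $k\le R$, a nonzero block of $\mathcal M^k$ is a product
$$
u_{i_1\to i_0}u_{i_2\to i_1}\cdots u_{i_k\to i_{k-1}}
$$
along a unique path of unclamped vertices. It is a $C_R$-Lipschitz function of the beliefs within distance $R$ of $i_1$. Replace those beliefs by the conditional marginals given $(\mathcal G,\tilde h,\mathcal F_{i_1}^\ell)$. By Lemma 5, the total mean square change over all blocks is at most $C_Rn/m$.

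The new beliefs are the true marginals of a forest model. By the Markov property,
$$
u_{i_2\to i_1}\cdots u_{i_k\to i_{k-1}}=\operatorname{Var}[\phi_{i_1}]^{-1}\operatorname{Cov}[\phi_{i_1},\phi_{i_k}].
$$
By (3), the block has norm at most $C\|\operatorname{Cov}[\phi_{i_1},\phi_{i_k}]\|$. Each pair $(i_1,i_k)$ occurs in at most $C$ blocks. Pinsker's inequality now gives
$$
\mathrm E\chi_R\le Cn+\frac{C_Rn}m+\frac CT\sum_i\mathrm E_\ell\int_0^T\sum_{j\ne i}\mathsf I\big(X_i;X_j\,\big|\,X_{S_t\smallsetminus\{i,j\}},\tilde h,\mathcal F_i^\ell\big)\,dt .
$$
Differentiating the product law of $S_t$ shows that the integrand equals $-\frac d{dt}\mathsf H(X_i|X_{S_t\smallsetminus i},\tilde h,\mathcal F_i^\ell)$. Each integral is therefore at most $\log q$. ∎

### 5.3 Proof of Proposition 1

**Step 1: parameters.** Take $\beta=\varepsilon^2$, and let $\omega$ be given by Lemma 8. By Lemmas 7 and 9, we can choose $p$, and then $R$, so that for all sufficiently large $m$,
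$$
\mathrm E\big[C\sqrt{n\chi_R(\theta)/p}+e_p(R)n\big]\le\varepsilon\omega n .
$$
We then choose $\lambda$ small, $\sigma\le\varepsilon^2\lambda$ small, $m$ large and $g_0$ large, in this order. These choices are independent of the model, and they ensure the following three bounds.

First, let $O$ be the orthogonal factor in a polar decomposition of $A$. If $s_j$ are the singular values of $A$, then
$$
\det P^{-1}\le\prod_j(s_j+\lambda)=|\det(A+\lambda O)|.
$$
Apply Lemma 2 with $E=\lambda O$, and then Lemma 7. The terms depending on $\lambda$ total at most $C_p\lambda n$. For small $\lambda$ we obtain
$$
\mathrm E\log\det P\ge\mathrm E\log\det U(\theta)-2\varepsilon n . \tag{7}
$$

Secondly, $\mathrm E\|\theta'-\theta\|\le\sqrt N\sigma/\lambda$. Apply Lemma 7 at $\theta$ with $E=z(\mathcal M(\theta)-\mathcal M(\theta'))$. For small $\sigma$ we obtain
$$
\mathrm E\,\Lambda(\theta')\le2\varepsilon\omega n . \tag{8}
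$$

Thirdly, write $\Phi(\theta')=\Phi(\theta)+\sigma AP\nu_2+\mathrm{Rem}$. Each $\Phi_i$ depends on boundedly many coordinates and has bounded second derivatives. Hence
$$
\mathrm E\|\mathrm{Rem}\|^2\le C\sum_i\mathrm E\|\theta_i'-\theta_i\|^4\le Cn(\sigma/\lambda)^4 .
$$
Take $\sigma$ small and then $m$ large. Lemma 9 and $\|AP\|\le1$ give
$$
\mathrm E\|\Phi(\theta')-\tilde h\|^2\le(1+\varepsilon)^2\sigma^2N . \tag{9}
$$

**Step 2: the entropy of $\theta'$.** For continuous variables, $\mathsf H$ denotes differential entropy. Put $\Sigma=\mathsf I(\theta';X|\tilde h,\mathcal G)$. The chain rule gives
$$
\mathsf H(\theta'|\mathcal G)=\mathsf H(\theta'|X,\tilde h,\mathcal G)+\mathsf H(\tilde h|\mathcal G)-\mathsf H(\tilde h|\theta',\mathcal G)+\Sigma .
$$
All terms are finite, since $\theta-\tilde h$ is bounded and the noises are nondegenerate Gaussians. By the definitions, (9) and Fact A2,
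$$
\begin{aligned}
\mathsf H(\theta'|X,\tilde h,\mathcal G)&=\tfrac N2\log(2\pi e\sigma^2)+\mathrm E\log\det P,\\
\mathsf H(\tilde h|\mathcal G)&\ge\mathsf H(\tilde h|X,\mathcal G)=\tfrac N2\log(2\pi e\varepsilon^2),\\
\mathsf H(\tilde h|\theta',\mathcal G)&\le\tfrac N2\log(2\pi e\sigma^2)+\varepsilon N .
\end{aligned}
$$
The terms containing $\sigma$ cancel. With (7), we obtain
$$
\mathsf H(\theta'|\mathcal G)\ge\Sigma+\tfrac N2\log(2\pi e\varepsilon^2)+\mathrm E\log\det U(\theta)-C\varepsilon n . \tag{10}
$$

**Step 3: counting exact solutions.** Let $\varpi$ be the Gaussian density with mean $h$ and covariance $\varepsilon^2I$. For each value of $\mathcal G$, put
$$
\Omega(y)=\mathrm E_J\big[\,|\det D\Phi_J(y)|\ \varpi(\Phi_J(y))\,\big].
$$
By the area formula (Fact A3) and Lemma 3, $\int\Omega\le\mathcal N_\varepsilon$. Fact A2 therefore gives
$$
\log\mathcal N_\varepsilon\ge\mathsf H(\theta'|\mathcal G)+\mathrm E\log\Omega(\theta'). \tag{11}
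$$

By Lemma 1, uniformly in $y$ and $J$,
$$
|\log\det U_J-\log\det U|\le C\beta n,\qquad\|\Phi_J-\Phi\|\le C\beta\sqrt n .
$$
Also $\mathrm E\|\tilde h-h\|^2=\varepsilon^2N(1+\varepsilon^2/4)$. Together with (9) and $\beta,\sigma\le\varepsilon^2$, this yields
$$
\mathrm E\sup_J\|\Phi_J(\theta')-h\|^2\le\varepsilon^2N(1+C\varepsilon).
$$
Thus $\mathrm E\inf_J\log\varpi(\Phi_J(\theta'))\ge-\frac N2\log(2\pi e\varepsilon^2)-C\varepsilon n$.

Now use Lemma 2 with $E=0$, Lemma 8 and (8). They give
$$
\mathrm E\log\Omega(\theta')\ge-\tfrac N2\log(2\pi e\varepsilon^2)-\mathrm E\log\det U(\theta')-C\varepsilon n .
$$
Moreover, $\mathrm E|\log\det U(\theta')-\log\det U(\theta)|\le Cn\sigma/\lambda\le C\varepsilon n$. Substituting these bounds and (10) into (11), we conclude that
$$
\log\mathcal N_\varepsilon\ge\Sigma-C\varepsilon n . \tag{12}
$$

**Step 4: a lower bound for $\Sigma$.** Put $S'=S_{t+\delta}$ and $r=2m$. Given $\mathcal G$, the set $S'$ is independent of $(X,\tilde h,\theta')$. Write $b_{\theta_i}$ for the belief with natural parameter $\theta_i$. Conditional entropy is bounded by cross entropy, so
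$$
\mathsf H(X_{S'}|\tilde h,\mathcal G,S')\le\Sigma+\mathrm E\sum_{i\in S'\smallsetminus S}\big(-\log b_{\theta'_i}(X_i)\big).
$$
The function $\log b_{\theta_i}(x)$ is Lipschitz in $\theta_i$. Replacing $\theta'$ by $\theta$ therefore changes the last term by at most $Cn\sigma/\lambda$. After this replacement, its expectation given $t$ and $\ell$ is
$$
\sum_i\mathrm P(t<\tau_i\le t+\delta)\,\mathsf H(X_i|X_{S_t\smallsetminus i},\tilde h,\mathcal F_i^\ell)\le\delta\,w_r(t).
$$

On the other hand, Fact A2 gives $\mathsf I(X;\tilde h)\le\frac N2\log(1+\varepsilon^2/4)$. Hence
$$
\mathsf H(X_{S'}|\tilde h,\mathcal G,S')\ge\mathrm E_t[\mathsf H_t-\mathsf H_{t+\delta}]-C\varepsilon n .
$$
Combining these bounds with (12) proves the proposition. ∎

### 5.4 Proof of Theorem 2

Apply Proposition 1 with a sufficiently small $\varepsilon'\le\varepsilon$. Note that $\mathcal N_{\varepsilon'}\le\mathcal N_\varepsilon$ and $\mathsf H_t\ge\mathsf H(X)-tn\log q$.

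For (a), take $T=\varepsilon'$ and $\delta=1$. Then $\mathsf H_{t+1}=0$ and $w_r(t)\le w_r(0)$, which gives the assertion.

For (b), take $T=1$. We have
$$
\int_0^1(\mathsf H_t-\mathsf H_{t+\delta})\,dt=\int_0^\delta\mathsf H_t\,dt\ge\delta\,\mathsf H(X)-\frac{\delta^2}2n\log q .
$$
By (6),
$$
\log\mathcal N_\varepsilon+\varepsilon n\ge\delta\,\mathcal I_r-\frac{\delta^2}2n\log q.
$$
Take $\delta=\mathcal I_r/(n\log q)\in[0,1]$.

Both assertions become weaker as $r$ increases, so the larger of the two radii works for both. ∎

## 6 Upper bound on the loop series

By (6), the entropy of $X$ is $\mathcal I_r+\int_0^1w_r$. Theorem 2 controls the first term. This section compares the second with the Bethe entropy. Let $\mathcal E=\log Z(h)-\mathsf H(X)$ be the expected log weight of $X$.

**Proposition 2.** *For every $r\ge1$ and $\varepsilon>0$, if $g\ge g_0(r,\varepsilon,q,\Delta,\kappa)$, then*
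$$
\mathcal E+\int_0^1w_r(t)\,dt\le\log Z_B(h)+\varepsilon n .
$$

### 6.1 A monotone Bethe entropy

Fix an integer $K\ge1$. Define a nonincreasing sequence by
$$
t_k=1\quad(k\le0),\qquad t_k=1-\frac{\lceil k/r\rceil}K\quad(0\le k\le Kr),\qquad t_k=0\quad(k\ge Kr).
$$
With $\operatorname{dist}(\alpha,l)=\min_{j\in\alpha}\operatorname{dist}(j,l)$, put
$$
A_j^k=\{l:\tau_l\le t_{k-\operatorname{dist}(j,l)}\},\qquad A_\alpha^k=\{l:\tau_l\le t_{k-\operatorname{dist}(\alpha,l)}\}.
$$
These sets decrease with $k$. Each contains all vertices at distance at least $k$ from its center. Define
$$
Y_k=\sum_\alpha\mathsf H(X_\alpha|X_{A_\alpha^k})-\sum_j(d_j-1)\,\mathsf H(X_j|X_{A_j^k}).
$$
Then $Y_0=0$.

**Lemma 10.** *If $k\ge0$ and $g\ge2k+6$, then*
$$
Y_{k+1}-Y_k\ge(t_k-t_{k+1})\sum_j\mathsf H\big(X_j\,\big|\,X_{A_j^{k+1}\smallsetminus j}\big).
$$

*Proof.* First fix the times $\tau$. Split $A_\alpha^k\smallsetminus A_\alpha^{k+1}$ into sets $R_{j,\alpha}$ according to the nearest vertex $j\in\alpha$.

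On the branch of $j$, the distances from $j$ and from $\alpha$ agree. On the other branches they differ by one. Therefore
$$
A_\alpha^k\smallsetminus R_{j,\alpha}=A_j^{k+1}.
$$
Given $X_\alpha$ and $X_{A_\alpha^{k+1}}$, the variables on different branches are independent. By Fact A1,
$$
\mathsf H(X_\alpha|X_{A_\alpha^{k+1}})-\mathsf H(X_\alpha|X_{A_\alpha^k})\ge\sum_{j\in\alpha}\mathsf I\big(X_j;X_{R_{j,\alpha}}\,\big|\,X_{A_j^{k+1}}\big). \tag{13}
$$

Next, split $Q=A_j^k\smallsetminus A_j^{k+1}$ into $Q_0=Q\cap\{j\}$ and the sets $Q_\alpha$ reached from $j$ through the factors $\alpha\ni j$. Then $R_{j,\alpha}=Q\smallsetminus Q_\alpha$.

Put $f_j(B)=\mathsf I(X_j;X_B|X_{A_j^{k+1}})$. The parts of $Q$ are independent given $X_j$ and $X_{A_j^{k+1}}$. Fact A1 gives
$$
\sum_{\alpha\ni j}f_j(Q\smallsetminus Q_\alpha)\ge(d_j-1)f_j(Q)+f_j(Q_0).
$$
Here $f_j(Q)=\mathsf H(X_j|X_{A_j^{k+1}})-\mathsf H(X_j|X_{A_j^k})$.

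Sum (13) over $\alpha$ and average over $\tau$. This gives $Y_{k+1}-Y_k\ge\sum_j\mathrm E_\tau f_j(Q_0)$. Finally, $Q_0=\{j\}$ exactly when $t_{k+1}<\tau_j\le t_k$, and this event is independent of the other times. ∎

### 6.2 Proof of Proposition 2

The sequence $t_k$ drops by $1/K$ after $k=sr$, for $0\le s<K$. For this $k$, the set $A_j^{k+1}\smallsetminus j$ is contained in the union of $S_{1-s/K}\smallsetminus j$ and the vertices at distance at least $r$ from $j$. Let $L\ge Kr$, and let $g$ be large in terms of $L$. Lemma 10 gives
$$
Y_L\ge\frac1K\sum_{s=0}^{K-1}w_r(1-s/K)\ge\int_0^1w_r(t)\,dt-\frac{n\log q}K . \tag{14}
$$

Put $b_j=\mathrm P(X_j\in\cdot\,|X_{A_j^L})$ and $c_j^\alpha=\mathrm P(X_j\in\cdot\,|X_{A_\alpha^L})$ for $j\in\alpha$. For almost every $\tau$, both conditionings lie between $\mathcal F_j^{L+1}$ and $\mathcal F_j^{L-Kr}$. By Lemma 5, some $L\in\{Kr+1,\dots,Kr+m\}$ satisfies
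$$
\sum_\alpha\sum_{j\in\alpha}\mathrm E\|c_j^\alpha-b_j\|^2\le\frac{CKr}m\,n . \tag{15}
$$

The conditional law of $X_\alpha$ is a coupling of the $c_j^\alpha$. The variational meaning of $G_\alpha$ gives
$$
\mathrm E\log\Psi_\alpha(X_\alpha)+\mathsf H(X_\alpha|X_{A_\alpha^L})\le\mathrm E\Big[G_\alpha(c^\alpha)+\sum_{j\in\alpha}\mathsf H(c_j^\alpha)\Big].
$$
The functions $G_\alpha$ and $\mathsf H$ are bounded and uniformly continuous. By (15), for large $m$ we can replace every $c_j^\alpha$ by $b_j$ at a total cost of at most $\varepsilon n/2$. Summing and using (4), we obtain
$$
\mathcal E+Y_L\le\mathrm E\,\hat{\mathcal B}_h(b)+\varepsilon n/2\le\log Z_B(h)+\varepsilon n/2 .
$$
Take $K\ge2\log q/\varepsilon$ and use (14). ∎

### 6.3 Proof of Theorem 3

Apply Theorem 2(b) with $\varepsilon'\le\varepsilon$, and then Proposition 2 with $\varepsilon'$ and the resulting $r$. By (6),
$$
\log Z=\mathcal E+\int_0^1w_r\,dt+\mathcal I_r\le\log Z_B+\varepsilon'n+\sqrt{2n\log q\,(\log\mathcal N_\varepsilon+\varepsilon'n)} .
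$$
Choose $\varepsilon'$ with $\varepsilon'+\sqrt{2\varepsilon'\log q}\le\varepsilon$. ∎

## 7 Conclusion

### 7.1 Summary

On graphs of large girth, the LBP fixed points control the error of the Bethe approximation. An error of order $n$, of either sign, requires two fixed points at a common field whose Bethe values differ by order $n$. An underestimate of order $n$ requires exponentially many fixed points for some nearby model, and so does persistent point-to-set correlation. The graph zeta function enters as the Jacobian of the count. The absence of short cycles, together with Lemma 9, makes its averaged contribution negligible.

### 7.2 Suggestions for future research

The following points are not settled here.

1. Theorem 3 is one-sided. We do not show that an exponential overestimate forces exponentially many fixed points.
2. The definition of $\mathcal N_\varepsilon$ allows arbitrary fields and slightly changed interactions. The change of interactions is needed only for Lemma 8. The fixed points counted need not be stable.
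3. We do not claim that the square roots in Theorems 1 and 3 are optimal. The girth required in Theorems 2 and 3 is very large.
4. The compatibility functions must be positive. Hard constraints would require a substitute for Lemma 1.

## Appendix: Useful theorems

**Fact A1.** Let the discrete variables $W_k$, $k\in K$, be conditionally independent given $X$, and put $f(B)=\mathsf I(X;W_B)$. Then, for $B\subset K$,
$$
\sum_{k\in B}\{f(K)-f(K\smallsetminus k)\}\le f(K)-f(K\smallsetminus B).
$$
Indeed, $f(B)=\mathsf H(W_B)-\sum_{k\in B}\mathsf H(W_k|X)$ is submodular. The same holds under any common conditioning.

**Fact A2.** Let $W$ be a random vector in $\mathbb R^N$ with finite differential entropy. For nonnegative $\Omega$, Jensen's inequality gives
$$
\log\int\Omega\ge\mathsf H(W)+\mathrm E\log\Omega(W).
$$
Taking $\Omega$ Gaussian shows that, if $\mathrm E\|W-f(W')\|^2\le s^2N$ for some function $f$, then $\mathsf H(W|W')\le\frac N2\log(2\pi es^2)$.

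**Fact A3 (area formula).** For a smooth map $\Phi:\mathbb R^N\to\mathbb R^N$ and a measurable $\varpi\ge0$,
$$
\int|\det D\Phi(y)|\,\varpi(\Phi(y))\,dy=\int\#\{y:\Phi(y)=v,\ \det D\Phi(y)\ne0\}\,\varpi(v)\,dv .
$$
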